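\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\liea}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Semicentres which are not finitely generated]{Parabolic subalgebras whose Poisson semicentre is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p$ be a parabolic subalgebra of a simple Lie algebra. Fauquant-Millet and Joseph proved that its Poisson semicentre $Sy(\p)$ is often a polynomial algebra, and Yakimova found a case where it is not. We show that $Sy(\p)$ need not even be finitely generated. This happens for the parabolic subalgebra of $E_7$ with Levi factor of type $D_4$, and for four parabolic subalgebras of $E_8$. Thus the coadjoint representation of a truncated parabolic subalgebra can be a counterexample to Hilbert's fourteenth problem, and the centre of its enveloping algebra need not be noetherian. The proof rests on a restriction theorem of Chevalley type, obtained by descending the Kostant cascade.
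\end{abstract}
\maketitle

\noindent Key words : Truncated Parabolic Subalgebras, Poisson Centre, Hilbert's Fourteenth Problem.\\
AMS Classification : 17B35, 13A50, 17B25.

\section{Introduction}
All Lie algebras below are finite dimensional over a field $k$, assumed algebraically closed of characteristic zero.

\subsection{}
The bracket of a Lie algebra $\liea$ extends by the Leibniz rule to a Poisson bracket on the symmetric algebra $S(\liea)$, which we regard as the algebra of polynomial functions on $\liea^*$. The invariants of $\liea$ in $S(\liea)$ form the Poisson centre $Y(\liea)$. The common eigenvectors of $\liea$, or semi-invariants, span the Poisson semicentre $Sy(\liea)$.

Let $\g$ be simple, with set of simple roots $\pi$, and let $\p_{\pi'}$ be the standard parabolic subalgebra attached to $\pi'\subset\pi$. It has a canonical truncation $\p_{\pi',E}$, which satisfies
\begin{equation}\label{trunc}
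Sy(\p_{\pi'})=Y(\p_{\pi',E}).
\end{equation}
When $-1$ belongs to the Weyl group, in particular in types $E_7$ and $E_8$, this truncation is the derived algebra $[\p_{\pi'},\p_{\pi'}]$. For these facts see \cite{FJ3} and \cite[2.1.3, 2.1.6]{FL1}.

\subsection{}
By the theorems of Chevalley and Kostant \cite{K}, the algebra $Y(\g)$ is polynomial, $S(\g)$ is free over it, and there is a {\it Weierstrass section}, that is, an affine subspace of $\g^*$ onto whose algebra of regular functions $Y(\g)$ restricts isomorphically. Much work has gone into extending these results to truncated parabolic subalgebras.

Joseph \cite{J1} proved that the semicentre of a Borel subalgebra is polynomial. Fauquant-Millet and Joseph proved polynomiality for the quantum analogue of $Sy(\p_{\pi'})$ in all types \cite{FJ1}. In \cite{FJ2} they bounded $Sy(\p_{\pi'})$ itself from above and from below by polynomial algebras. The bounds often coincide, and always do in types $A$ and $C$. Weierstrass sections and further cases of polynomiality were obtained in \cite{PPY, FL1, FL2, F}. On the other hand, Yakimova \cite{Y} disproved Joseph's polynomiality conjecture by showing that $Sy(\p_{\pi'})$ is not polynomial for $\pi'=\pi\setminus\{\al_8\}$ in type $E_8$.

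\subsection{}\label{main}
These results leave open the more basic question of whether $Sy(\p_{\pi'})$ is always finitely generated. Lie algebras whose Poisson centre is not finitely generated can be manufactured from Nagata's counterexample to Hilbert's fourteenth problem \cite{N}, see \cite[4.9.20]{D}. To our knowledge, none was known among truncated parabolic subalgebras. We answer the question in the negative. Simple roots are numbered as in \cite{BOU}, and $\varpi_i$ is the fundamental weight attached to $\al_i$.

\begin{theorem}
The algebra $Sy(\p_{\pi'})=Y(\p_{\pi',E})$ is not finitely generated in the following cases.
\begin{enumerate}
\item $\g$ is of type $E_7$ and $\pi'=\{\al_2,\al_3,\al_4,\al_5\}$.
\item $\g$ is of type $E_8$ and $\pi'$ consists of $\al_2,\al_3,\al_4,\al_5$ and at most one of $\al_7,\al_8$.
\item $\g$ is of type $E_8$ and $\pi'=\pi\setminus\{\al_1,\al_8\}$.
\end{enumerate}
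In case {\rm (1)}, any set of homogeneous semi-invariants generating $Sy(\p_{\pi'})$ contains, for every $j\in\bbZ$, an element of weight $j^2\varpi_1+(j+1)^2\varpi_6$ and degree $5j^2+6j+2$. Moreover, in this case the character of $Sy(\p_{\pi'})$, graded by weight and degree, is not a rational function.
\end{theorem}

\subsection{}
So for these algebras all three of the classical statements fail. We write $U(\liea)$ for the enveloping algebra of $\liea$.

\begin{corollary}
Let $\liea=\p_{\pi',E}$ be as in Theorem \ref{main}. Neither $Y(\liea)$ nor the centre of $U(\liea)$ is noetherian. The algebra $S(\liea)$ is not free over $Y(\liea)$, the algebra $U(\liea)$ is not free over its centre, and $\liea$ has no Weierstrass section.
\end{corollary}

\begin{proof}
A connected graded commutative algebra is noetherian only if it is finitely generated, and the centre of $U(\liea)$ is isomorphic to $Y(\liea)$ by Duflo's theorem \cite{Du}. If a non-zero noetherian ring is free over a central subring, then extension of ideals preserves strict inclusions, so the subring is noetherian. Finally, a Weierstrass section would make $Y(\liea)$ polynomial.
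\end{proof}

\subsection{}
The proof has two parts. In Section \ref{restriction} we compute $Y(\p_{\pi',E})$ for a family of parabolic subalgebras whose nilradical is built from layers of the Kostant cascade. Each weight space is identified with a space of invariants of the Weyl group of $\pi'$, subject to one bound on the degree along each root of $\pi\setminus\pi'$. The device for removing one layer goes back to \cite{J1}. It was applied to the centralizer of a highest root vector in \cite{PPY} and underlies \cite{Y}. What has to be added is an exact computation of the poles when several layers are removed in succession.

In Sections \ref{E7} and \ref{E8} we show by elementary means that two of the resulting algebras are not finitely generated. For the first we use Cremona transformations, an idea from the work of Nagata and Mukai \cite{M}; see also Totaro \cite{T}. The argument for the second is modelled on Keel's example of a nef and big line bundle which is not semiample \cite[Section 3]{Ke}. We do not determine all the parabolic subalgebras whose semicentre is finitely generated.

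\section{The truncated parabolic subalgebras and the Kostant cascade}

\subsection{A chain of root systems}

\subsubsection{}
Let $\g_8$ be simple of type $E_8$, with Cartan subalgebra $\h$, simple roots $\pi_8$ and root vectors $x_\nu$. Put
\[
\pi_7=\pi_8\setminus\{\al_8\},\quad \pi_6=\pi_7\setminus\{\al_1\},\quad
\pi_5=\pi_6\setminus\{\al_6\},\quad \pi_4=\pi_5\setminus\{\al_7\}.
\]
These sets have types $E_7$, $D_6$, $D_4\times A_1$ and $D_4$. Let $\Delta_n$, $W_n$ and $\g_n$ be the root system, Weyl group and semisimple subalgebra defined by $\pi_n$, and let $\h_n=\h\cap\g_n$.

We identify $\g_8$ with $\g_8^*$ and $\h$ with $\h^*$ by the invariant form $(\,,)$ for which roots have square length $2$. If $\nu,\nu'$ are non-proportional roots, then $(\nu,\nu')\in\{0,\pm1\}$, and $\nu+\nu'$ is a root exactly when $(\nu,\nu')=-1$.

\subsubsection{}
Let $\theta_5=\al_7$ and, for $n\neq5$, let $\theta_n$ be the highest root of $\Delta_n$. Their coefficients on $\al_1,\dots,\al_8$ are
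\[
\theta_8=23465432,\quad \theta_7=22343210,\quad \theta_6=01122210,\quad \theta_4=01121000.
\]
The roots $\theta_8,\dots,\theta_4,\al_2,\al_3,\al_5$ are mutually orthogonal and form the Kostant cascade of $E_8$, see \cite[Table I]{FL1}.

Let $5\le n\le 8$. Then $\Delta_{n-1}$ is the set of roots of $\Delta_n$ orthogonal to $\theta_n$. Put $z_n=x_{\theta_n}$, and let $V_n$ (resp.\ $V_n^-$) be spanned by the $x_\nu$ with $\nu\in\Delta_n$ and $(\nu,\theta_n)=1$ (resp.\ $-1$). Then $V_n\oplus kz_n$ is a Heisenberg Lie algebra with centre $kz_n$, and $V_n^-$ is dual to $V_n$. The algebra $\g_{n-1}$ preserves $V_n$ and commutes with $z_n$. Note that $V_5=0$.

\subsubsection{}\label{table}
For $n=6,7,8$, let $\al$ be the unique element of $\pi_n\setminus\pi_{n-1}$, and define four roots of the cascade by Table I.

\begin{center}
\begin{tabular}{|c|c|cccc|}\hline
$n$&$\al$&$\gamma_0$&$\gamma_1$&$\gamma_2$&$\gamma_3$\\ \hline
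$8$&$\al_8$&$\theta_8$&$\theta_7$&$\theta_6$&$\theta_5$\\
$7$&$\al_1$&$\theta_7$&$\theta_6$&$\theta_4$&$\al_3$\\
$6$&$\al_6$&$\theta_6$&$\theta_4$&$\al_5$&$\theta_5$\\ \hline
\end{tabular}\\[2pt]
{\footnotesize Table I}
\end{center}

\noindent They have the following properties.
\begin{enumerate}
\item $2\al=\gamma_0-\gamma_1-\gamma_2-\gamma_3$.
\item Every $\theta_m$ with $6\le m<n$ is one of $\gamma_1,\gamma_2,\gamma_3$.
\item Let $j\in\{1,2\}$. If $\beta\in\Delta_n$ is orthogonal to $\gamma_0,\dots,\gamma_{j-1}$ and $(\beta,\gamma_j)>0$, then $\beta$ is positive.
\end{enumerate}
The first two are read off from the table. The third holds because $\gamma_j$ is the highest root of a component of the system of roots of $\Delta_n$ orthogonal to $\gamma_0,\dots,\gamma_{j-1}$.

\subsection{The degree along a vector}
Let $M$ be a vector space, $0\ne F\in S(M)$ and $\eta\in M^*$. Write $\partial_\eta$ for the derivative along $\eta$. Let $\deg_\eta F$ be the largest $j$ such that $\partial_\eta^jF\neq0$, and let $\ord_\eta F$ be the order of vanishing of $F$ at the point $\eta$. Both are additive on products. We put $\deg_\eta0=-\infty$ and $\ord_\eta 0=+\infty$. For $F\neq0$ homogeneous, Taylor's formula gives
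\begin{equation}\label{degord}
\deg_\eta F+\ord_\eta F=\deg F.
\end{equation}
If $M\subset\g_8$, any $\eta\in\g_8$ defines a linear form on $M$. The two numbers are then the same whether $F$ is viewed in $S(M)$ or in $S(\g_8)$, and they only depend on $\eta$ modulo $M^\perp$.

\section{A restriction theorem}\label{restriction}

\subsection{}\label{chevalley}
Fix $r$ with $4\le r\le 8$. For $r\le n\le8$, let $\liea_n$ be the derived algebra of the parabolic subalgebra of $\g_n$ attached to $\pi_r\subset\pi_n$. Thus
\[
\liea_n=\g_r\oplus\bigoplus_{m=r+1}^n(V_m\oplus kz_m).
\]
The algebra $Y(\liea_n)$ is graded by degree and by $\h$-weight. We call a non-zero element {\it bihomogeneous} if it is homogeneous for both gradings. Let
\[
\psi:S(\liea_n)\longrightarrow S(\h_r)[z_{r+1},\dots,z_n]
\]
be the homomorphism which fixes $\h_r$ and $z_{r+1},\dots,z_n$ and sends all other root vectors to zero. It respects both gradings. Put $\Lambda_n=\sum_{m=r+1}^n\bbN\theta_m$, and write $z^\lambda=\prod z_m^{l_m}$ for $\lambda=\sum l_m\theta_m\in\Lambda_n$.

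\begin{theorem}
The map $\psi$ is an isomorphism of $Y(\liea_n)$ onto $\bigoplus_{\lambda\in\Lambda_n}z^\lambda I_\lambda$, where
\[
I_\lambda=\{f\in S(\h_r)^{W_r}\mid \deg_\al f\le(\lambda,\al)\ \text{ for all }\al\in\pi_n\setminus\pi_r\}.
\]
\end{theorem}

For $n=r$ this is Chevalley's restriction theorem. The general case is proved in \ref{proofchev}, after three lemmas, of which the first two are standard.

\subsection{}\label{reductive}
\begin{lemma}
If $F\in Y(\g_r)$ and $\zeta\in\h_r$, then $\ord_\zeta F=\ord_\zeta\psi(F)$.
\end{lemma}

\begin{proof}
Let $G$ be the adjoint group of $\g_r$ and $\mathfrak c$ the centralizer of $\zeta$ in $\g_r$. The action map $G\times\mathfrak c\to\g_r$ is smooth at $(1,\zeta)$, so $F$ and $F|_{\mathfrak c}$ have the same order at $\zeta$. The homogeneous components of the function $y\mapsto F(\zeta+y)$ on $\mathfrak c$ are invariants of the reductive algebra $\mathfrak c$. Hence those which are non-zero remain so on its Cartan subalgebra $\h_r$.
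\end{proof}

\subsection{Removing a Heisenberg layer}\label{heis}
In this subsection and the next, assume that $n>r$ and $n\ge6$, and write $V,V^-,z$ for $V_n,V_n^-,z_n$. The map $q\mapsto z^{-1}\{q,\cdot\}$ is an isomorphism of $S^2(V)$ onto $\mathfrak{sp}(V)$. So for $x\in\g_{n-1}$ there is a unique $q_x\in S^2(V)$ such that
\[
\{q_x,w\}=z\,[x,w]\qquad\text{for all }w\in V.
\]
By uniqueness, $\{y,q_x\}=q_{[y,x]}$ for $y\in\g_{n-1}$. Therefore the formula $(\mu(v),x)=q_x(v)$ defines a $\g_{n-1}$-equivariant quadratic map $\mu:V^-\to\g_{n-1}$.

Put $\hat x=x-z^{-1}q_x$, and extend this to an algebra homomorphism $F\mapsto\hat F$ from $S(\liea_{n-1})$ to $S(\liea_n)[z^{-1}]$. It preserves degrees and weights.

\begin{lemma}
The Poisson centre of $S(\liea_n)[z^{-1}]$ is spanned by the elements $z^l\hat F$ with $l\in\bbZ$ and $F\in Y(\liea_{n-1})$. Such an element lies in $S(\liea_n)$ if and only if $\deg_{\mu(v)}F\le l$ for all $v\in V^-$. It suffices to test this on a dense set of $v$.
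\end{lemma}

\begin{proof}
Each $\hat x$ Poisson commutes with $V$ and $z$, and so $\{\hat x,\hat y\}=\{\hat x,y\}=\widehat{[x,y]}$. The ring $S(\liea_n)[z^{-1}]$ is a polynomial ring over $k[z^{\pm1}]$ in a basis of $V$ and the $\hat x$, for $x$ in a basis of $\liea_{n-1}$. In these coordinates the operators $z^{-1}\{w,\cdot\}$, $w\in V$, span the partial derivatives with respect to the basis of $V$. A central element is thus a sum $\sum z^l\hat F_l$, and it commutes with every $\hat x$ exactly when each $F_l$ lies in $Y(\liea_{n-1})$.

As a function of $\xi\in\liea_{n-1}^*$, $v\in V^-$ and $z$, we have
\[
\hat F=F(\xi-z^{-1}\mu(v))=\sum_{j\ge0}\frac{(-z)^{-j}}{j!}\,\bigl(\partial_{\mu(v)}^jF\bigr)(\xi).
\]
The remaining assertions follow.
\end{proof}

\subsection{The generic value of $\mu$}\label{moment}
Keep the notation of \ref{table}. Let $N$ be the unipotent group generated by the positive root subgroups of $\g_{n-1}$. For $i=1,2,3$ let $G_i$ be the group generated by the root subgroups of $\pm\gamma_i$. The three groups $G_i$ commute with one another.

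\begin{lemma}
For $v$ in a dense subset of $V^-$, the element $\mu(v)$ is conjugate under $N$ to $c\,(g_1\gamma_1+g_2\gamma_2+g_3\gamma_3)$, where $c\in k^*$, $g_i\in G_i$, and the coefficient of $x_{-\gamma_i}$ in $g_i\gamma_i$ is non-zero for each $i$.
\end{lemma}

\begin{proof}
Let $L$ be the plane of vectors $v_{a,b}=ax_{-\al}+bx_{\al-\gamma_0}$. We compute $\mu$ on $L$, and then show that $NG_1G_2G_3L$ is dense in $V^-$.

If $x=x_\beta$ with $\beta\in\Delta_{n-1}$, then $q_x$ has weight $\beta+\gamma_0$. It vanishes on $L$ unless $\beta=\pm(2\al-\gamma_0)$, which is impossible since this vector has square length $6$. If $x\in\h_{n-1}$, then $q_x$ is a combination of products $x_\nu x_{\gamma_0-\nu}$, in which the coefficient of $x_\al x_{\gamma_0-\al}$ is a fixed non-zero multiple of $\al(x)$. By \ref{table}\,(1) we obtain
\begin{equation}\label{muL}
\mu(v_{a,b})=c_0\,ab\,(\gamma_1+\gamma_2+\gamma_3)\qquad\text{with }c_0\neq0.
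\end{equation}

For $e\in\{\pm1\}^3$ put $\nu_e=\frac12(-\gamma_0+e_1\gamma_1+e_2\gamma_2+e_3\gamma_3)$. These eight vectors are roots, being the images of $-\al$ under the group generated by the reflections in $\gamma_1,\gamma_2,\gamma_3$. Let $C\subset V^-$ be the span of the $x_{\nu_e}$. It contains $L$ and is stable under the $G_i$. The vectors $[x_{-\gamma_i},v_{1,1}]$ and $[x_{\gamma_i},v_{1,1}]$ are non-zero multiples of $x_{-\al-\gamma_i}$ and $x_{\al-\gamma_0+\gamma_i}$. Together with $L$ they span $C$. Hence $G_1G_2G_3L$ is dense in $C$.

Now let $v\in C$ be the sum of the four $x_{\nu_e}$ with $e_1e_2e_3=1$. Let $\rho$ be a weight of $V^-$ other than the $\nu_e$. By \ref{table}\,(1), an odd number of the integers $(\rho,\gamma_i)$, $1\le i\le3$, are non-zero. If all three were, the projection of $\rho$ on the span of $\gamma_0,\dots,\gamma_3$ would be some $\nu_e$, and comparing lengths would give $\rho=\nu_e$. So there is exactly one such index $i$. Let $j<l$ be the other two, and choose $e$ with
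\[
e_i=(\rho,\gamma_i),\qquad e_j=-1,\qquad e_1e_2e_3=1.
\]
Then $(\rho,\nu_e)=1$, so that $\beta=\rho-\nu_e$ is a root. It is orthogonal to $\gamma_0$ and $\gamma_i$, and $(\beta,\gamma_j)=1$. By \ref{table}\,(3), it is a positive root of $\Delta_{n-1}$. If $e_1'e_2'e_3'=1$, then $(\beta,\nu_{e'})=-\frac12(e_je_j'+e_le_l')$ equals $-1$ only for $e'=e$. Hence $[x_\beta,v]$ is a non-zero multiple of $x_\rho$.

This shows that $[\operatorname{Lie}N,v]+C=V^-$, so $NC$ is dense in $V^-$. The action map $N\times G_1\times G_2\times G_3\times L\to V^-$ is therefore dominant. The conditions that $ab\neq0$ and that each $g_i\gamma_i$ involve $x_{-\gamma_i}$ define a dense open subset of its source. Its image has the required property by (\ref{muL}) and the equivariance of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{chevalley}}\label{proofchev}
We prove the theorem by induction on $n$, together with the following assertion.

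\smallskip
\noindent $(*)$ {\it Let $F\in Y(\liea_n)$ be bihomogeneous. Let $\eta=\zeta+\sum_{m=r+1}^nc_mx_{-\theta_m}$, where $\zeta\in\h_r$ and $c_m\neq0$ whenever $m\ge6$. Then $\ord_\eta F=\ord_\eta\psi(F)$.}
\smallskip

For $n=r$, use Chevalley's theorem and Lemma \ref{reductive}. The case $(n,r)=(5,4)$ follows, because $\liea_5=\g_4\oplus kz_5$ with $z_5$ central, and $\al_7=\theta_5$ is orthogonal to $\h_4$. So let $n>r$ and $n\ge6$, and let $\al$ and the $\gamma_i$ be as in \ref{table}.

The weights of $S(\liea_{n-1})$ are orthogonal to $\theta_n$. By Lemma \ref{heis}, every bihomogeneous element of $Y(\liea_n)$ therefore has the form $z^l\hat F$ with $F\in Y(\liea_{n-1})$ bihomogeneous. Since $\psi(z^l\hat F)=z^l\psi(F)$, the map $\psi$ is injective on $Y(\liea_n)$. At a point $\eta$ as in $(*)$, we have $z(\eta)\ne0$ and $\hat x(\eta)=x(\eta)$ for $x\in\liea_{n-1}$. Using the coordinates in the proof of Lemma \ref{heis} and the induction hypothesis, we get
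\[
\ord_\eta(z^l\hat F)=\ord_\eta F=\ord_\eta\psi(F)=\ord_\eta\psi(z^l\hat F).
\]
This proves $(*)$.

To find the image, take any bihomogeneous $F\in Y(\liea_{n-1})$ and write $\psi(F)=z^{\lambda'}f$ with $\lambda'=\sum_{r<m<n} l_m\theta_m$. Let $v$ be as in Lemma \ref{moment}. We compute $\deg_{\mu(v)}F$, noting first that $F$ is invariant under $N$. For $1\le i\le 3$ there are two possibilities. If $\gamma_i\in\Delta_r$, then $F$ is invariant under $G_i$. Otherwise $\gamma_i=\theta_m$ for some $m$ with $r<m<n$, and then $\gamma_i$ and $x_{\gamma_i}$ are orthogonal to $\liea_{n-1}$. Let $J$ be the set of indices $m$ arising in this way. It follows that $\deg_{\mu(v)}F=\deg_\eta F$, where
\[
\eta=\zeta+\sum_{m\in J}c_mx_{-\theta_m},\qquad \zeta=c\sum_{\gamma_i\in\Delta_r}\gamma_i,\qquad c,\,c_m\in k^*.
\]
By \ref{table}\,(1), $\zeta$ is $-2c$ times the orthogonal projection of $\al$ on $\h_r$, and $(\lambda',\al)=-\sum_{m\in J}l_m$. By \ref{table}\,(2), assertion $(*)$ for $n-1$ applies to $\eta$. Together with (\ref{degord}) it gives
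\[
\deg_{\mu(v)}F=\deg_\eta(z^{\lambda'}f)=\sum_{m\in J}l_m+\deg_\zeta f=\deg_\al f-(\lambda',\al).
\]

Put $\lambda=l\theta_n+\lambda'$. As $(\theta_n,\al)=1$, Lemma \ref{heis} shows that $z^l\hat F$ is a polynomial if and only if $\deg_\al f\le(\lambda,\al)$. This inequality implies $l\ge0$. The other roots of $\pi_n\setminus\pi_r$ are orthogonal to $\theta_n$, so the conditions which they impose on $(\lambda,f)$ are those given by the induction hypothesis for $(\lambda',f)$. \qed

\subsection{The algebras $R_4$ and $R_6$}\label{R}
Let $r\in\{4,6\}$, so that $\pi_r$ has type $D_r$. Choose an orthonormal basis $\ep_1,\dots,\ep_r$ of $\h_r$, with coordinates $t_1,\dots,t_r$, such that $\al_{r+1},\al_r,\dots,\al_3,\al_2$ are respectively
\[
\ep_1-\ep_2,\quad \ep_2-\ep_3,\quad\dots,\quad \ep_{r-1}-\ep_r,\quad \ep_{r-1}+\ep_r.
\]
The group $W_r$ acts by permutations and even numbers of sign changes. Put
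\[
p=t_1\cdots t_r,\qquad s=(1,\dots,1,-1).
\]
The orthogonal projections of $\al_{r+2}$ and $\al_1$ on $\h_r$ are $-\ep_1$ and $-s/2$. Any other root of $\pi_8\setminus\pi_r$ is orthogonal to $\h_r$.

Let $R_r(d,a,b)$ be the space of homogeneous $W_r$-invariant polynomials $f$ of degree $d$ such that $\deg_{\ep_1}f\le a$ and $\deg_sf\le b$. By symmetry and (\ref{degord}), these two conditions mean that
\begin{equation}\label{cond}
f\text{ has degree at most }a\text{ in each }t_i,\qquad \ord_sf\ge d-b.
\end{equation}
With indeterminates $T_1,T_2$, define the $\bbN^3$-graded algebra
\[
R_r=\bigoplus_{d,a,b\ge0}R_r(d,a,b)\,T_1^aT_2^b.
\]

\section{Type $E_7$}\label{E7}
Let $\g=\g_7$ and $\pi'=\pi_4$. The truncated parabolic subalgebra is $\liea_7$, with $r=4$. It has dimension $79$.

\subsection{The Poisson centre}\label{centreE7}
In type $E_7$ one has
\[
\varpi_1=\theta_7,\qquad \varpi_6=\theta_7+\theta_6,\qquad 2\varpi_7=\theta_7+\theta_6+\theta_5.
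\]
These three weights form a basis of $\bbZ\Lambda_7$, so they freely generate the monoid of dominant weights in $\Lambda_7$. Since $I_\lambda=0$ when $\lambda$ is not dominant, Theorem \ref{chevalley} and (\ref{trunc}) give
\[
Sy(\p_{\pi'})\cong R_4[T_3],\qquad T_1=z_7z_6,\quad T_2=z_7,\quad T_3=z_7z_6z_5.
\]
The component of $R_4$ of degree $(d,a,b)$ consists of semi-invariants of weight $b\varpi_1+a\varpi_6$ and degree $d+2a+b$.

\subsection{An automorphism of infinite order}\label{auto}
\begin{lemma}
The algebra $R_4$ has an automorphism $\phi$ which maps the component of degree $(d,a,b)$ onto that of degree $(4a-d,\,4a-2d+b,\,a)$.
\end{lemma}

\begin{proof}
For $f\in R_4(d,a,b)$ put $f^*=p^af(t_1^{-1},\dots,t_4^{-1})$. By (\ref{cond}), this is a polynomial of degree at most $a$ in each variable. It is $W_4$-invariant and homogeneous of degree $4a-d$. Inversion is an automorphism of $(k^*)^4$ which fixes $s$, so $\ord_sf^*=\ord_sf\ge d-b$. Hence $f^*\in R_4(4a-d,\,a,\,4a-2d+b)$. The formula
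\[
\kappa(fT_1^aT_2^b)=f^*\,T_1^aT_2^{4a-2d+b}
\]
is multiplicative and satisfies $\kappa^2=1$, so it defines an automorphism of $R_4$.

The diagram automorphism of $\pi_4$ which exchanges $\al_3$ and $\al_5$ normalizes $W_4$ and exchanges $\ep_1$ and $s/2$. Combined with the exchange of $T_1$ and $T_2$, it gives an automorphism $\iota$ of $R_4$ which takes the degree $(d,a,b)$ to $(d,b,a)$. Set $\phi=\iota\kappa$.
\end{proof}

\subsection{The generators}\label{gens}
For $j\in\bbZ$ put $P_j=\phi^j(T_1)$. The linear map in Lemma \ref{auto} sends
\[
\delta_j=\bigl(2j(j+1),\ (j+1)^2,\ j^2\bigr)
\]
to $\delta_{j+1}$, and $T_1$ has degree $\delta_0$. So $P_j$ has degree $\delta_j$. For example, $P_{-1}=T_2$ and $P_{-2}=p\,T_1T_2^4$.

\begin{proposition}
Any set of trihomogeneous generators of $R_4$ contains an element of degree $\delta_j$ for every $j\in\bbZ$. In particular, $R_4$ is not finitely generated.
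\end{proposition}

\begin{proof}
Let $R_+$ be the sum of the components of non-zero degree. The vector $\delta_0=(0,1,0)$ is not a sum of two non-zero elements of $\bbN^3$, so $T_1\notin R_+^2$. Since $\phi(R_+)=R_+$, we also have $P_j\notin R_+^2$. Thus $R_+/R_+^2$ is non-zero in each degree $\delta_j$.
\end{proof}

The same argument applies to $R_4[T_3]$, with $\phi$ fixing $T_3$. By \ref{centreE7}, the semi-invariant $P_j$ has weight $j^2\varpi_1+(j+1)^2\varpi_6$ and degree $5j^2+6j+2$. This proves case (1) of Theorem \ref{main} and the assertion on generators.

\subsection{The character}
Let $H$ be the character of $Sy(\p_{\pi'})$, graded by weight and degree. After an injective linear change of exponents, it is the Hilbert series of $R_4[T_3]$ for the grading by $(d,a,b,c)$, where $c$ is the degree in $T_3$. We write $e^\delta$ for the monomial with exponent $\delta$, and identify $\delta_j$ with $(\delta_j,0)$.

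\begin{proposition}
There is no non-zero Laurent polynomial $Q$ such that $QH$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
An invariant $f$ with $\partial_sf=0$ is constant, since $W_4s$ spans $\h_4$. So the linear form $b+c$, which is non-negative on the exponents of $H$, vanishes exactly on those coming from $k[T_1]$. Applying $\phi^j$, we find a linear form $\ell_j$ which is non-negative on the exponents of $H$, and such that the terms of $H$ on which it vanishes have sum $\sum_{i\ge0}e^{i\delta_j}$.

Suppose that $Q$ exists. Let $Q_j\ne0$ be the sum of its terms on which $\ell_j$ is smallest. Then $Q_j\sum_{i\ge0}e^{i\delta_j}$ is a sum of terms of $QH$, hence is a Laurent polynomial. So $1-e^{\delta_j}$ divides $Q_j$, and two exponents of $Q$ differ by a non-zero integer multiple of $\delta_j$. This is impossible for large $j$.
\end{proof}

\section{Type $E_8$}\label{E8}
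Let $\g=\g_8$. In type $E_8$ one has
\begin{equation}\label{weightsE8}
\varpi_8=\theta_8,\quad \varpi_1=\theta_8+\theta_7,\quad \varpi_6=2\theta_8+\theta_7+\theta_6,\quad 2\varpi_7=3\theta_8+\theta_7+\theta_6+\theta_5.
\end{equation}

\subsection{Levi factors of types $D_4$ and $D_4\times A_1$}

\subsubsection{}
Take first $\pi'=\pi_4$. As in \ref{centreE7}, Theorem \ref{chevalley} and (\ref{weightsE8}) give
\[
Sy(\p_{\pi_4})\cong R_4[T_3,T_4],
\]
where $T_1,T_2,T_3,T_4$ are now the monomials $z^\lambda$ for $\lambda=\varpi_6,\varpi_1,2\varpi_7,\varpi_8$ respectively. By Proposition \ref{gens}, this algebra is not finitely generated. Its subalgebra $R_4$ is the sum of the weight spaces with weight in $\Gamma=\bbN\varpi_1+\bbN\varpi_6$.

\subsubsection{}
Now take $\pi'=\pi_4\cup\{\al_i\}$, where $\{i,i'\}=\{7,8\}$. Then $\p_{\pi'}=\p_{\pi_4}\oplus kx_{-\al_i}$. The semi-invariants of $\p_{\pi'}$ are the highest weight vectors of the $\g$-module $S(\g)$ which lie in $S(\p_{\pi'})$ and have weight orthogonal to $\pi'$. The same description holds for $\pi_4$.

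A highest weight vector $F\in S(\p_{\pi'})$ with weight in $\Gamma$ is fixed by the group generated by the root subgroups of $\pm\al_7,\pm\al_8$. This group contains a representative of a Weyl group element taking $\al_{i'}$ to $\al_i$. As $F$ does not involve $x_{-\al_{i'}}$, it does not involve $x_{-\al_i}$ either, and so $F\in S(\p_{\pi_4})$.

Thus $Sy(\p_{\pi'})$ and $Sy(\p_{\pi_4})$ have the same weight spaces for weights in $\Gamma$. The other weight spaces of $Sy(\p_{\pi'})$ span an ideal, because all weights are dominant. So $R_4$ is a quotient of $Sy(\p_{\pi'})$. This proves case (2) of Theorem \ref{main}.

\subsection{Levi factor of type $D_6$}
Finally take $\pi'=\pi_6$. By Theorem \ref{chevalley} and (\ref{weightsE8}),
\[
Sy(\p_{\pi'})\cong R_6,\qquad T_1=z_8,\quad T_2=z_8z_7.
\]
We study this algebra by evaluating at the point $o=(1,\dots,1)$. Say that $f$ has {\it type} $(d,a,m)$ if $f\in R_6(d,a,d-m)$. By (\ref{cond}), $f$ is then an invariant of degree $d$, of degree at most $a$ in each variable, with $\ord_sf\ge m$. A polynomial has many types, and we always specify the one being used.

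\subsubsection{}\label{obstruction}
\begin{lemma}
Suppose that $f$ has type $(d,a,m)$ and that $f(o)\neq0$. Then $m\le a$. If $m=a$, then $d=3a$.
\end{lemma}

\begin{proof}
The polynomial $h(t)=f(1,1,1,1,1,t)$ is non-zero, has degree at most $a$, and vanishes to order at least $m$ at $-1$. So $m\le a$. If $m=a$, then $h$ is a scalar multiple of $(t+1)^a$, and $h'(1)=\frac a2f(o)$. The six partial derivatives of $f$ agree at $o$ by symmetry. Euler's identity then gives $d\,f(o)=6h'(1)=3a\,f(o)$.
\end{proof}

\subsubsection{}\label{bracket}
Let $\sigma_i$ be the $i$-th elementary symmetric polynomial in $t_1^2,\dots,t_6^2$, and let $D=\sum t_i^3\,\partial/\partial t_i$. The operator $D$ commutes with $W_6$. For $f$ of type $(d,a,m)$ and $g$ of type $(d',a',m')$, put
\[
\nabla f=Df-a\sigma_1f,\qquad w=6a-d-2m,
\]
define $\nabla g$ and $w'$ in the same way, and set
\[
\langle f,g\rangle=w\,f\,\nabla g-w'g\,\nabla f.
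\]

\begin{lemma}
Assume that $m,m'\ge0$. Then $\langle f,g\rangle$ has type $(d+d'+2,\ a+a'+1,\ m+m'+1)$, and
\[
\langle f,g\rangle(o)=2\,(w'm-wm')\,f(o)\,g(o).
\]
\end{lemma}

\begin{proof}
Clearly $\langle f,g\rangle$ is an invariant of degree $d+d'+2$. The operator $t_1^3\,\partial/\partial t_1-at_1^2$ kills $t_1^a$, so $\nabla f$ has degree at most $a+1$ in $t_1$. The same applies to $g$. This gives the second entry of the type.

For the third entry, consider
\[
\tilde\nabla f=6\nabla f+w\sigma_1f=\sum_i(6t_i^2-\sigma_1)\,t_i\frac{\partial f}{\partial t_i}-2m\sigma_1f .
\]
Use coordinates $y_i$ centred at $s$, defined by $t_i=s_i(1+y_i)$. Then $6t_i^2-\sigma_1$ has no constant term, and its linear term is $12y_i-2\sum_ly_l$. Let $f_{(m)}$ be the component of degree $m$ of $f$ in the $y_i$; the lower components vanish. Euler's identity $\sum(1+y_i)\,\partial f/\partial y_i=d\,f$, read in degree $m-1$, gives $\sum\partial f_{(m)}/\partial y_i=0$. Hence $\tilde\nabla f$ has no component of degree less than $m$, and its component of degree $m$ is
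\[
12\sum_iy_i\frac{\partial f_{(m)}}{\partial y_i}-12m\,f_{(m)}=0.
\]
So $\ord_s\tilde\nabla f\ge m+1$, and likewise $\ord_s\tilde\nabla g\ge m'+1$. Since $6\langle f,g\rangle=wf\tilde\nabla g-w'g\tilde\nabla f$, we get $\ord_s\langle f,g\rangle\ge m+m'+1$.

Finally, $(Df)(o)=d\,f(o)$, so that $(\nabla f)(o)=(d-6a)f(o)=-(w+2m)f(o)$. The formula for $\langle f,g\rangle(o)$ follows.
\end{proof}

\subsubsection{}\label{sequence}
\begin{lemma}
For every $j\ge0$ there is a polynomial $f_j$ of type $(8j,\,3j+1,\,3j)$ such that $f_j(o)\neq0$.
\end{lemma}

\begin{proof}
Let $g=\sigma_3+20p$. At $s$, the functions $\sigma_3$ and $t_i\,\partial\sigma_3/\partial t_i$ take the value $20$, while $p=t_i\,\partial p/\partial t_i$ takes the value $-1$. So $\ord_sg\ge2$ and $g$ has type $(6,2,2)$. For this type $w'=2$. Also $g(o)=40$.

Take $f_0=1$, with type $(0,1,0)$, and put $f_{j+1}=\langle f_j,g\rangle$. By Lemma \ref{bracket}, $f_j$ has the stated type, for which $w=4j+6$, and
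\[
f_{j+1}(o)=-160\,(j+6)\,f_j(o).\qedhere
\]
\end{proof}

For instance, $f_1=2\sigma_1\sigma_3-48\sigma_4-80\sigma_1p$, and $f_1(1,1,1,1,1,t)=20(t+1)^3(t-7)$.

\subsubsection{}
The next proposition gives case (3) of Theorem \ref{main} and completes its proof.

\begin{proposition}
The algebra $R_6$ is not finitely generated.
\end{proposition}

\begin{proof}
Suppose that finitely many trihomogeneous elements generate $R_6$. Each has a type $(d,a,m)$ determined by its degree, and types add under multiplication. The element $f_jT_1^{3j+1}T_2^{5j}$ given by Lemma \ref{sequence} is a linear combination of products of generators, each product having type $(8j,3j+1,3j)$. At least one of these products does not vanish at $o$, and then none of its factors does.

By Lemma \ref{obstruction}, each factor has $a-m\ge0$. These integers add up to $1$. So all the factors but one have $a=m$, and hence $3a-d=0$ by the same lemma. The remaining factor has $3a-d=j+3$. As $j$ is arbitrary, there are infinitely many generators, a contradiction.
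\end{proof}

\begin{remark}
The following geometry suggested the two arguments, but is not used in them. For $r=4$, the orbits of $\ep_1$ and $s$ in $\mathbb P^3$ are the eight base points of the net of quadrics spanned by $t_1t_2+t_3t_4$, $t_1t_3+t_2t_4$ and $t_1t_4+t_2t_3$. Configurations of this kind are studied in \cite{T}. For $r=6$, a general point of $\h_6$ defines the genus two curve $y^2=\prod(x-t_i^2)$, marked by a point at infinity and by $(0,p)$. Lemma \ref{obstruction} is the counterpart of the first order obstruction along the diagonal in Keel's example \cite{Ke} on the square of a curve, and $\langle f,g\rangle$ is modelled on the first Rankin--Cohen bracket in one of the two marked points.
\end{remark}

\end{document}
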